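\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\E{{\sf E}}
\def\Var{{\sf Var}}
\def\Cov{{\sf Cov}}
\def\KL{{\sf KL}}
\def\EE{{\cal E}}
\def\HH{{\cal H}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\bb{\overline{\beta}}

\title{The threshold for right convergence\\ of graphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Borgs, Chayes, Kahn and Lov\'asz proved that a left-convergent sequence of
graphs with degrees at most $D$ is right-convergent for every target graph
whose complement has normalized degrees below $1/(2D)$. We determine the best
constant in this theorem as $D\to\infty$: the factor $1/2$ can be replaced by
any number below $e/(e+1)=0.731\ldots$, and by no number above it. For
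triangle-free sequences the best constant is $1$. For proper $q$-colorings
and large $D$, we obtain convergence if $q\ge1.35D$, and in the triangle-free
case if $q\ge(1+\eps)D$.

In physical language, we find the interaction strength up to which the free
energy of every spin system is a local quantity. The proof compares the spin
system with a repulsive gas, and transfers a Poincar\'e inequality from the
gas to the spins.
\end{abstract}

\section{Introduction}

A large graph with bounded degree can be examined by sampling neighborhoods,
or by counting its homomorphisms into small graphs. The first approach leads
to the notion of Benjamini and Schramm \cite{BS}: a sequence $(G_n)$ of simple
graphs with degrees at most $D$ is {\it left-convergent} if, for each $r$, the
$r$-ball about a uniform random node of $G_n$ converges in distribution. The
second leads to the numbers $\ln t(G_n,H)/|G_n|$, where $t(G_n,H)$ is the
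density of homomorphisms into a weighted graph $H$. Their convergence is
called {\it right-convergence}.

Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL} proved that left-convergence
implies right-convergence if $H$ has edgeweights in $[0,1]$ and
$c(\overline H)<1/(2D)$, where $c(\overline H)$ is the largest normalized
degree in the complement of $H$. They also proved a converse. Other approaches
were found later \cite{AH,LML,Regts}, but to our knowledge the constant $1/2$
has not been improved for general $H$.

More is known for $H=K_q$, where $c(\overline H)=1/q$. It is suggested in
\cite{BCKL}, and proved there when the girth tends to infinity, that
$q\ge D+1$ is enough. Progress has come through the related problem of
sampling colorings \cite{Vigoda,CV,LO}. The best result we know is due to Yang
\cite{Yang}, who proved a Poincar\'e inequality for $q\ge(1+1/e+\eps)D$ and
large $D$. It gives right-convergence by the argument of Section
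\ref{SEC:FINAL}. Chen and Liu \cite{CL} proved such an inequality for
$q\ge(1+\eps)D$ and large $D$ when the girth is at least $5$.

We show (Theorem \ref{THM:MAIN}) that for $\gamma<e/(e+1)$ and large $D$, the
condition $c(\overline H)\le\gamma/D$ suffices for {\it every} $H$, and that
for triangle-free sequences any $\gamma<1$ will do. Both constants are best
possible (Theorem \ref{THM:SHARP}). Thus the ratio reached by Yang for
colorings is the true threshold for general targets. It is not the threshold
for colorings, since our proof also covers $q\ge1.35D$, while
$1+1/e=1.367\ldots$. All of these results require $D\ge D_0(\gamma)$, and we do
not estimate $D_0$. For small $D$ we do not improve on \cite{BCKL}.

The closest earlier argument is that of Yang, who finds a hard-core model
hidden in each color class and uses its resolvent. A general $H$ does not
split into separate colors. We therefore compare the whole system with a
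single gas, in which a node may carry any number of colors. The gas is
controlled by the recursion and the connective constant of Michelen and
Perkins \cite{MP}, which go back to the work of Weitz \cite{Weitz}.

\section{Preliminaries}

\subsection{Homomorphism densities and Gibbs measures}\label{SEC:GIBBS}

A {\it weighted graph} $H$ has nodeweights $\alpha_x>0$ with sum $1$, and
symmetric edgeweights $\beta_{xy}\in[0,1]$, loops included. Put
$\bb_{xy}=1-\beta_{xy}$, $|G|=|V(G)|$, and
\[
c(\overline H)=\max_x\sum_y\alpha_y\bb_{xy},\qquad
t(G,H)=\sum_{\sigma:V(G)\to V(H)}\ \prod_{v}\alpha_{\sigma_v}
\prod_{uv\in E(G)}\beta_{\sigma_u\sigma_v}.
\]
The {\it Gibbs measure} chooses $\sigma$ with probability proportional to its
term in this sum. For $0\le s\le1$, let $H_s$ have the same nodeweights and
the edgeweights $1-s\bb_{xy}$. These are positive if $s<1$.

A {\it pinned} Gibbs measure $\mu$ arises by conditioning on the images of
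some (possibly no) nodes. Let $V$ be the set of the other, {\it free} nodes.
For a map $\sigma$ on $V$ chosen from $\mu$, let $\sigma^{-w}$ be its
restriction to $V\setminus\{w\}$. Let $\sigma^{(w)}$ be obtained by resampling
$\sigma_w$ given $\sigma^{-w}$, and put
$\partial_wf=f(\sigma)-f(\sigma^{(w)})$. The {\it Glauber dynamics} resamples
each node at rate $1$. Its generator is $-L_\mu$, where
$L_\mu f=\sum_w(f-\E_\mu(f\mid\sigma^{-w}))$, and its Dirichlet form is
\[
\EE_\mu(f)=\E_\mu(fL_\mu f)=\sum_w\E\,\Var(f\mid\sigma^{-w})
=\frac12\sum_w\E(\partial_wf)^2 .
\]
The {\it Poincar\'e constant} of $\mu$ is the least $K$ such that
$\Var_\mu f\le K\EE_\mu(f)$ for all $f$.

We need the following case of a theorem of Chen, Liu and Vigoda
\cite[Theorem 1.12]{CLV}. The hypothesis is spectral independence, and the
conclusion is the integrated form of the modified log-Sobolev inequality. We
write $\KL$ for relative entropy.

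\begin{theorem}\label{THM:CLV}
Let $H$ have positive edgeweights and let $G$ have degrees at most $D$.
Suppose that $\Var\sum_vb_v(\sigma_v)\le K\sum_v\Var\,b_v(\sigma_v)$ for all
pinned Gibbs measures and all functions $b_v$. Let $\mu$ be the unpinned
measure, and $\rho_T$ the law of its Glauber dynamics at time $T$. Then
$\KL(\rho_T\|\mu)\le e^{-\lambda T}\KL(\rho_0\|\mu)$, where $\lambda>0$
depends only on $H$, $D$ and $K$.
\end{theorem}

\subsection{Repulsive gases}

Let $\Xi$ be a finite set, let $\kappa:\Xi\to(0,\infty)$, and let
$W:\Xi^2\to[0,1]$ be symmetric with zero diagonal. Write
$W_\xi=W(\xi,\cdot)$. We assume that
$\sum_\zeta W_\xi(\zeta)\kappa(\zeta)\le\Lambda$ for all $\xi$, where
$\Lambda\ge1$.

A {\it configuration} $\eta$ is a finite multiset of points of $\Xi$, called
particles, with $\eta_\xi$ particles at $\xi$. Sums and products over
$\zeta\in\eta$ count multiplicities. The {\it gas} with activity $\kappa$ is
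the probability measure
\[
\nu(\eta)\propto\prod_{\xi\in\Xi}\frac{\kappa(\xi)^{\eta_\xi}}{\eta_\xi!}
\prod_{\{\zeta,\zeta'\}}(1-W(\zeta,\zeta')),
\]
where the second product is over pairs of particles. For $\psi:\Xi\to[0,1]$
and $b:\Xi\to\R$, put
\[
T_\psi(\eta)=\prod_{\zeta\in\eta}\psi(\zeta),\quad R_\xi=T_{1-W_\xi},\quad
F_b(\eta)=\sum_{\zeta\in\eta}b(\zeta),\quad
\|b\|^2=\sum_\xi\kappa(\xi)b(\xi)^2 .
\]
The definition of $\nu$ gives
\begin{equation}\label{EQ:GNZ}
\E_\nu\bigl(\eta_\zeta\,g(\eta-\zeta)\bigr)=\kappa(\zeta)\E_\nu(R_\zeta g).
\end{equation}
With $\nabla_\zeta f(\eta)=f(\eta+\zeta)-f(\eta)$, define
\[
Lf(\eta)=\sum_{\zeta\in\eta}\nabla_\zeta f(\eta-\zeta)
-\sum_{\zeta\in\Xi}\kappa(\zeta)R_\zeta(\eta)\nabla_\zeta f(\eta).
\]
Then $-L$ generates a birth-and-death process reversible for $\nu$, with
Dirichlet form
\[
\EE_\nu(f)=\E_\nu\sum_{\zeta\in\eta}(\nabla_\zeta f(\eta-\zeta))^2
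=\sum_\zeta\kappa(\zeta)\E_\nu\bigl(R_\zeta(\nabla_\zeta f)^2\bigr).
\]
The birth rates are bounded and $\nu$ has Poisson tails, so functions of
polynomial growth lie in the domain of the self-adjoint operator $L$.

Let $U(\psi)=\E_\nu T_\psi$ and $z(\psi,\xi)=U(\psi(1-W_\xi))/U(\psi)$. By
\eqref{EQ:GNZ},
\begin{equation}\label{EQ:DU}
\frac{\partial\ln U(\psi)}{\partial\psi(\zeta)}=\kappa(\zeta)z(\psi,\zeta).
\end{equation}
Integrating from $\psi$ to $\psi(1-W_\xi)$, we get a version of the recursion
of \cite{MP}:
\begin{equation}\label{EQ:REC}
z=e^{-Jz},\qquad
(Jg)(\psi,\xi)=\int_0^1\sum_\zeta W_\xi(\zeta)\psi(\zeta)\kappa(\zeta)\,
g\bigl(\psi(1-tW_\xi),\zeta\bigr)\,dt .
\end{equation}
In particular $e^{-\Lambda}\le z\le1$. We call the gas {\it subcritical}, with
constants $A$ and $\theta<1$, if
\begin{equation}\label{EQ:SUB}
J^k1\le A(\theta e)^k\qquad\text{for all }k\ge0 .
\end{equation}
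In the rest of this section the gas is subcritical, and $C$ denotes positive
constants depending only on $\Lambda$, $A$ and $\theta$.

The next lemma is essentially known (compare \cite{CFYZ,KVZ}). We include a
proof because we need uniform constants. Its second half is the localization
argument of \cite{CFYZ,CE}.

\begin{lemma}\label{LEM:GAS}
We have $\Var_\nu F_b\le C\|b\|^2$ and $\Var_\nu f\le C\EE_\nu(f)$.
\end{lemma}

\begin{proof}
Replace $\kappa$ by $\kappa e^{tb}$, and let $\delta(\psi,\xi)$ be the
derivative of $\ln(\kappa(\xi)z(\psi,\xi))$ at $t=0$. This function is bounded,
since $\Xi$ is finite, and $\delta=b-J(z\delta)$ by \eqref{EQ:REC}. Put
$g=\sqrt z\,|\delta|$. Since $zJz=-z\ln z\le1/e$, Cauchy--Schwarz gives
\[
g\le\|b\|_\infty+\bigl(e^{-1}J(g^2)\bigr)^{1/2}.
\]
Iterating with Minkowski's inequality and \eqref{EQ:SUB}, we get
$g\le\|b\|_\infty\sum_k(A\theta^k)^{1/2}$. Hence $|\delta|\le C\|b\|_\infty$.

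In the gas with activity $\psi\kappa$, the mean of $\eta_\xi$ is
$\rho(\xi)=\psi(\xi)\kappa(\xi)z(\psi,\xi)$, and
$\Cov(\eta_\xi,F_b)=\rho(\xi)\delta(\psi,\xi)$. So the map
$b\mapsto\delta(\psi,\cdot)$ is self-adjoint on $\ell^2(\rho)$, and its
eigenvalues are bounded by its $\ell^\infty$ norm. Thus
$\Var F_b\le C\sum\rho b^2$, which includes the first assertion. By duality,
each of these gases satisfies
\begin{equation}\label{EQ:DUAL}
\sum_{\xi:\,\rho(\xi)>0}\Cov(f,\eta_\xi)^2/\rho(\xi)\le C\,\Var f .
\end{equation}

Now reveal each particle of $\eta$ at an independent uniform time in $[0,1]$.
Given the part $\eta^t$ revealed by time $t$, the other particles form a gas
with activity $(1-t)R_\xi(\eta^t)\kappa(\xi)$. Let $\rho_t$ and $\Cov_t$ refer
to this gas. A particle is revealed at $\xi$ at rate $\rho_t(\xi)/(1-t)$, and by
\eqref{EQ:GNZ} the martingale $\E(f\mid\eta^t)$ then jumps by
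$\Cov_t(f,\eta_\xi)/\rho_t(\xi)$. So by \eqref{EQ:DUAL}, the function
$v(t)=\E\,\Var(f\mid\eta^t)$ satisfies $-v'(t)\le Cv(t)/(1-t)$. Hence
$\Var_\nu f\le Cv(t_0)$ for $t_0=1-1/(2\Lambda)$.

Couple two copies of the birth-and-death process of the gas that remains at
time $t_0$. Each discrepancy dies at rate $1$ and creates new ones at rate at
most $1/2$. So Lipschitz constants decay at rate $1/2$, and by reversibility
the spectral gap is at least $1/2$. Averaging over $\eta^{t_0}$ gives
$v(t_0)\le2\EE_\nu(f)$.
\end{proof}

\subsection{Local functions}

For a sequence $\omega=(\xi_1,\dots,\xi_n)\in\Xi^n$, put
$W_\omega=\sum_iW_{\xi_i}$. Give each particle $\zeta$ of $\eta$ a random label
$I\subseteq[n]$, which contains $i$ with probability $W(\xi_i,\zeta)$, all
choices being independent. Let $N=(N_I)_{I\ne\emptyset}$ count the particles
with each nonempty label. We say that $h$ is {\it $\omega$-local} if
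$h(\eta)=\E\,\Phi(N)$ for some $\Phi$ with $|\Phi|\le1$. It has {\it order $k$}
if $\Phi$ can be chosen to vanish for $\sum_IN_I>k$.

The product of an $\omega$-local and an $\omega'$-local function is local for
the concatenation $\omega\omega'$. If $h$ is $\omega$-local, then $R_\zeta h$ is
$\omega\zeta$-local, with the same order. Conditioning on the label of an added
particle, we see that
\begin{equation}\label{EQ:GRAD}
\nabla_\zeta h=2W_\omega(\zeta)h',
\end{equation}
where $h'$ is $\omega$-local with the same order. In particular,
\begin{equation}\label{EQ:LIP}
|\nabla_\zeta h|\le2W_\omega(\zeta),\qquad
|\nabla_\zeta\nabla_{\zeta'}h|\le4W_\omega(\zeta)W_\omega(\zeta').
\end{equation}

Define weights on sequences by $\pi(\xi)=\kappa(\xi)$ and
$\pi(\omega\zeta)=\pi(\omega)W_\omega(\zeta)\kappa(\zeta)$. Expanding the
factors $W_\omega$ writes $\pi$ on $\Xi^n$ as a sum over $(n-1)!$ trees on
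$[n]$. Summing from the leaves towards $i$, we get
\begin{equation}\label{EQ:TREE}
\sum_{\omega\in\Xi^n:\ \xi_i=\xi}\pi(\omega)\le(n-1)!\,\Lambda^{n-1}\kappa(\xi)
\qquad(i\in[n],\ \xi\in\Xi).
\end{equation}
We write $\omega\to\zeta$ if the last entry of $\omega$ is $\zeta$.

\begin{lemma}\label{LEM:POLY}
Let $\|b\|=1$.

{\rm(a)} If $P$ is a polynomial and $F=P(L)F_b$, then
\begin{equation}\label{EQ:REP}
\kappa(\zeta)\nabla_\zeta F=\sum_{\omega\to\zeta}\pi(\omega)b_\omega h_\omega .
\end{equation}
Here $\omega$ has length at most $\deg P+1$, the function $h_\omega$ is
$\omega$-local, and the $b_\omega$ are numbers such that
$\sum_\omega\pi(\omega)b_\omega^2$ is bounded in terms of $P$ and $\Lambda$.

{\rm(b)} For $0<\eps\le1$ there is a polynomial $P$, depending only on $\eps$,
$\Lambda$, $A$ and $\theta$, such that $F=P(L)F_b$ satisfies $\EE_\nu(F)\le C$
and $\EE_\nu(F_b-LF)\le C\eps^2$.

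{\rm(c)} $\Var_\nu F_b\ge1/C$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{EQ:POWER}
L^jF_b=F_b+\sum_{n=1}^j4^j(j-n)!\sum_{\omega\in\Xi^n}
\pi(\omega)b(\xi_1)h_{j,\omega},
\end{equation}
where $h_{j,\omega}$ is $\omega$-local of order $j-n$. First,
$LF_b=F_b-\sum_\xi\kappa(\xi)b(\xi)R_\xi$, and $R_\xi$ is $\xi$-local of order
$0$. Next, let $h=\E\,\Phi(N)$ be $\omega$-local of order $k$. The first sum in
$Lh$ equals $\E\sum_IN_I(\Phi(N)-\Phi(N-{\bf e}_I))$, where ${\bf e}_I$ is a
unit vector. This is $2(k+1)$ times an $\omega$-local function of order $k+1$.
By \eqref{EQ:GRAD}, the term of $\zeta$ in the second sum is
$2\kappa(\zeta)W_\omega(\zeta)$ times an $\omega\zeta$-local function of order
$k$. So on applying $L$ to \eqref{EQ:POWER}, each sequence of length $n$
receives at most two contributions, each with coefficient at most
$2\cdot4^j(j+1-n)!$. This proves the claim by induction.

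Part (a) follows from \eqref{EQ:POWER}, \eqref{EQ:GRAD} and \eqref{EQ:TREE}.
The same formulas and Cauchy--Schwarz give
\[
\EE_\nu(L^jF_b)^{1/2}\le1+2\cdot4^j\sum_{n=1}^j(j-n)!\,n!\,\Lambda^n
\le C_1^j\,j!
\]
with $C_1$ depending only on $\Lambda$. By the spectral theorem and Lemma
\ref{LEM:GAS}, there is a measure $m$ on $[1/C,\infty)$ such that
$\EE_\nu(P(L)F_b)=\int P^2\,dm$ for all $P$, and $\Var_\nu F_b=\int x^{-1}dm$.
We have shown that $\int x^{2j}dm\le C_1^{2j}(2j)!$. So with $a=1/(8C_1)$,
\[
\int e^{4ax}\,dm\le2\int\cosh(4ax)\,dm\le3 .
\]
The functions $P(x)e^{-ax}$ are dense in $C_0[0,\infty)$, so we can choose $P$
with $|P(x)-1/x|\le\eps e^{ax}$ on $[1/C,\infty)$. On this interval
$|P(x)|\le Ce^{2ax}$ and $|1-xP(x)|\le C\eps e^{2ax}$, which proves (b).
Finally, $\int dm=\EE_\nu(F_b)\ge e^{-\Lambda}$ and $\int x\,dm\le C$, so (c)
follows by Cauchy--Schwarz.
\end{proof}

\section{Right-convergence holds below the threshold}

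We can now state the positive result.

\begin{theorem}\label{THM:MAIN}
Let $(G_n)$ be a left-convergent sequence of graphs with degrees at most $D$,
and let $H$ be a weighted graph with $c(\overline H)\le\gamma/D$. Assume one of
the following:

{\rm(a)} $\gamma<e/(e+1)$;

{\rm(b)} $\gamma<1$ and the graphs $G_n$ are triangle-free;

{\rm(c)} $\gamma=20/27$ and $H=K_q$ (that is, $q\ge1.35D$).

\noindent If $D\ge D_0(\gamma)$, then $\ln t(G_n,H)/|G_n|$ has a finite limit.
\end{theorem}

We derive this from the following inequality.

\begin{theorem}\label{THM:GAP}
Let a graph $G$ and a weighted graph $H$ satisfy the degree conditions of
Theorem \ref{THM:MAIN} and one of {\rm(a)--(c)}, and let $D\ge D_0(\gamma)$.
Then for $0\le s<1$, every pinned Gibbs measure of $(G,H_s)$ has Poincar\'e
constant at most $C_0(\gamma)$.
\end{theorem}

The proof is a bootstrap. Any bound $K$ on the Poincar\'e constant forces the
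Gibbs measure to resemble a subcritical gas when $D$ is large. The gas then
returns a bound that does not depend on $K$.

We may assume that $\gamma\ge1/2$, and we put $\Lambda=\gamma/(1-\gamma)$. In
this section $C$ denotes positive constants depending only on $\gamma$.

\subsection{The associated gas}

Fix a pinned Gibbs measure $\mu$ of $(G,H_s)$ with $s<1$. Let
$\Xi_v=\{v\}\times V(H)$ and $\Xi=\bigcup_{v\in V}\Xi_v$. We identify $\sigma_v$
with the point $(v,\sigma_v)$, so that $\sigma$ becomes a configuration with
one particle in each $\Xi_v$. Let $W((u,x),(v,y))$ be $s\bb_{xy}$ if
$uv\in E(G)$, and $0$ otherwise. Let $a(v,x)$ be $\alpha_x$ times the product of
$1-s\bb_{xy}$ over the images $y$ of the pinned neighbors of $v$. For
$\xi\in\Xi_v$, the conditional probability of $\sigma_v=\xi$ given
$\sigma^{-v}$ is
\[
r_\xi=\frac{a(\xi)R_\xi(\sigma)}{Z_v},\qquad\text{where}\quad
Z_v=\sum_{\zeta\in\Xi_v}a(\zeta)R_\zeta(\sigma).
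\]
Each neighbor of $v$ lowers $Z_v$ by at most $\gamma/D$, so
$1-\gamma\le Z_v\le1$. Define
\[
\kappa(\xi)=\frac{a(\xi)}{\E_\mu Z_v},\qquad X_v=\frac{\E_\mu Z_v}{Z_v}-1,
\qquad\text{so that}\quad r_\xi=(1+X_v)\kappa(\xi)R_\xi .
\]
Both $|\partial_wZ_v|$ and $|\partial_wX_v|$ are at most $C/D$, and they vanish
unless $w$ is adjacent to $v$. Since $\kappa(v,x)$ and $r_{(v,x)}$ are at most
$\alpha_x/(1-\gamma)$, we have
\begin{equation}\label{EQ:FIBRE}
\sum_{\zeta\in\Xi_w}W_\xi(\zeta)\kappa(\zeta)\le\frac\Lambda D,\qquad
\sum_{\zeta\in\Xi_w}W_\xi(\zeta)r_\zeta\le\frac\Lambda D .
\end{equation}
For a given $\xi$, these sums vanish for all but at most $D$ nodes $w$. Let
$\nu$ be the gas defined by $\kappa$ and $W$.

\begin{lemma}\label{LEM:SUB}
For large $D$, the gas $\nu$ is subcritical, with constants depending only on
$\gamma$.
\end{lemma}

\begin{proof}
In case (a) we have $J^k1\le\Lambda^k$ and $\Lambda<e$.

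For the other cases, let $d_v$ be the number of free neighbors of $v$, and let
$\tau_vD^2$ be the number of ordered adjacent pairs among them. Put
$\Lambda_v=\gamma d_v/(D\,\E_\mu Z_v)$, so that $\Lambda_v\le\Lambda$. We first
show that
\begin{equation}\label{EQ:OCC}
\Lambda_v\le\gamma\exp\bigl(\gamma+\Lambda^2\tau_v/2+C/D\bigr).
\end{equation}
(For $\tau_v=0$ this is a form of the local uniformity property of colorings
\cite{DF}.)

Fix $\xi\in\Xi_v$. For $0\le t\le1$ let $T=T_{1-tW_\xi}$ and
$\varphi(t)=\E_\mu T$. Let $p_w$ be the second sum in \eqref{EQ:FIBRE}, and let
$S=\sum_wp_w\le\Lambda$. Since
$\E(T\mid\sigma^{-w})=(1-tp_w)T(\sigma^{-w})$,
\[
|\varphi'|=\sum_w\E\bigl(p_wT(\sigma^{-w})\bigr)\le\frac{\E(TS)}{1-\Lambda/D}.
\]
The second derivative is a sum of nonnegative terms, one for each ordered pair
$w\ne w'$. If $w$ and $w'$ are nonadjacent, their images are independent given
the rest, so their term is at least $\E(p_wp_{w'}T)$. Hence
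\[
\varphi''\ge\E(TS^2)-\Lambda^2(\tau_v+1/D)\varphi .
\]
By Cauchy--Schwarz, $(\ln\varphi)''\ge-\Lambda^2\tau_v-C/D$, and therefore
\[
\ln\E_\mu R_\xi=\ln\varphi(1)\ge
-\sum_w\E_\mu W_\xi(\sigma_w)-\Lambda^2\tau_v/2-C/D .
\]
Let $m_v=\sum_{\xi\in\Xi_v}a(\xi)\ge1-\gamma(D-d_v)/D\ge d_v/D$. With weights
$a(\xi)/m_v$, the average of $\sum_wW_\xi(\sigma_w)$ over $\xi\in\Xi_v$ is at
most $\gamma d_v/(Dm_v)\le\gamma$. Jensen's inequality now gives
$\E_\mu Z_v\ge m_v\exp(-\gamma-\Lambda^2\tau_v/2-C/D)$, which implies
\eqref{EQ:OCC}.

Expand $(J^k1)(\psi,\xi_0)$ as a sum over $\xi_1,\dots,\xi_k$ and an integral
over $t_1,\dots,t_k$. For $i\ge2$, the factor $\psi(\xi_i)$ at step $i$ is at
most $1-t_{i-1}W(\xi_{i-2},\xi_i)$. Thus
\[
J^k1\le\sum_{\xi_1,\dots,\xi_k}\ \prod_{i=1}^kW(\xi_{i-1},\xi_i)\kappa(\xi_i)
\prod_{i=2}^k\Bigl(1-\frac12W(\xi_{i-2},\xi_i)\Bigr).
\]
The terms lying over a given walk $v_0,\dots,v_k$ in $G[V]$ contribute at most
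\[
\prod_{i=1}^k\frac{\gamma}{D\,\E_\mu Z_{v_i}}
\le\frac1{1-\gamma}\prod_{i=0}^{k-1}\frac{\Lambda_{v_i}}{d_{v_i}}.
\]
So $J^k1\le C\,\E\prod_{i<k}\Lambda_{v_i}$, where $(v_i)$ is the simple random
walk on $G[V]$ from $v_0$. In case (b) we have $\tau_v=0$ and
$\gamma e^\gamma<e$, so \eqref{EQ:OCC} completes the proof.

In case (c), all the $\xi_i$ in a nonzero term have the same color. As
$s(1-s/2)\le1/2$, we gain a factor $1/2$ whenever $v_i$ and $v_{i+2}$ are
adjacent. Let $Y_i$ be $\Lambda_{v_i}/2$ in that event, and $\Lambda_{v_i}$
otherwise. Then $J^k1\le C\,\E\prod_{i\le k-2}Y_i$. Given $v_i=v$, the event has
probability at least $\tau_v$, so
\[
\E(Y_i^2\mid v_i=v)\le\Lambda_v^2(1-3\tau_v/4).
\]
Here $\Lambda=20/7$. If $\tau_v\ge0.13$, the right side is at most
$0.9025\Lambda^2<7.37$. If $\tau_v<0.13$, then \eqref{EQ:OCC} gives
$\Lambda_v<2.65$ for large $D$, and the right side is again less than $7.37$.
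Separate the even and the odd $i$ by Cauchy--Schwarz, and use the Markov
property. This gives $J^k1\le C\cdot7.37^{k/2}$, and $7.37<e^2$.
\end{proof}

\subsection{Equivalence of ensembles}

In the next two lemmas, $O(\cdot)$ and $o(1)$ refer to $D\to\infty$. They may
depend on $\gamma$, on $K$ and on the lengths of the sequences involved. They
are uniform in everything else, including $G$, $H$, $s$ and the pinning.

\begin{lemma}\label{LEM:EQUIV}
Suppose that $\mu$ has Poincar\'e constant at most $K$. If $\omega\in\Xi^n$ and
$h$ is $\omega$-local, then $\E_\mu h=\E_\nu h+o(1)$. Also,
$\E_\mu h(\sigma^{-u})=\E_\nu h+o(1)$ for every $u\in V$.
\end{lemma}

\begin{proof}
The Poincar\'e inequality gives $\Var_\mu Z_u=O(1/D)$, and hence
\begin{equation}\label{EQ:X}
\E_\mu|X_u|=o(1).
\end{equation}
Let $\Psi_n$ consist of those $\psi:\Xi\to[0,1]$ for which $1-\psi\le W_\omega$
for some $\omega\in\Xi^n$. If $\psi\in\Psi_n$, then
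$\psi(1-tW_\xi)\in\Psi_{n+1}$. Define $\tilde U$ and $\tilde z$ like $U$ and $z$,
with $\mu$ in place of $\nu$.

Let $\psi\in\Psi_n$. By \eqref{EQ:FIBRE},
$\E(\psi(\sigma_w)\mid\sigma^{-w})\ge1-n\Lambda/D$, and at most $nD$ factors of
$T_\psi(\sigma)$ can differ from $1$. So $\tilde U(\psi)\ge(1-n\Lambda/D)^{nD}$,
which is bounded away from $0$. For $\zeta\in\Xi_u$, \eqref{EQ:FIBRE} and
\eqref{EQ:X} give
\[
\frac{\partial\tilde U(\psi)}{\partial\psi(\zeta)}
=\kappa(\zeta)\E_\mu\bigl((1+X_u)R_\zeta T_\psi(\sigma^{-u})\bigr)
=\kappa(\zeta)\bigl(\tilde U(\psi(1-W_\zeta))+o(1)\bigr).
\]
Thus
\begin{equation}\label{EQ:DU2}
\frac{\partial\ln\tilde U(\psi)}{\partial\psi(\zeta)}
=\kappa(\zeta)\bigl(\tilde z(\psi,\zeta)+o(1)\bigr),
\end{equation}
and so $\ln\tilde z=-J\tilde z+o(1)$ on $\Psi_n\times\Xi$, for each fixed $n$.

Put $g=(\sqrt{\tilde z}-\sqrt z)^2\le1$. The function $e^{-x^2/2}$ has Lipschitz
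constant $e^{-1/2}$, and $|\sqrt{J\tilde z}-\sqrt{Jz}|\le\sqrt{Jg}$. Comparing
with \eqref{EQ:REC}, we get $g\le e^{-1}Jg+o(1)$. Iterating $k$ times gives
$g\le A\theta^k+o(1)$ on $\Psi_n\times\Xi$. Since $k$ is arbitrary, $g=o(1)$
there. Integrating \eqref{EQ:DU} and \eqref{EQ:DU2} along the segment from $1$
to $\psi$, we get $\tilde U(\psi)=U(\psi)+o(1)$ on $\Psi_n$.

Now consider the label counts $N$ of $\omega$. For $y_I\in[0,1]$, the
expectation of $\prod_Iy_I^{N_I}$ over the labels is $T_\psi$ for some
$\psi\in\Psi_n$. So the generating functions of $N$ under $\mu$ and under $\nu$
differ by $o(1)$. These laws are tight, since $\E\sum_IN_I\le n\Lambda$ for
both. Passing to convergent subsequences, we see that their total variation
distance is $o(1)$. This proves the first assertion. The second follows by
\eqref{EQ:LIP} and \eqref{EQ:FIBRE}.
\end{proof}

\subsection{The Poincar\'e inequality}

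\begin{lemma}\label{LEM:KEY}
There is a $C_0=C_0(\gamma)\ge1$ with the following property. If $K\ge1$,
$D\ge D_1(\gamma,K)$, and $\mu$ has Poincar\'e constant at most $K$, then for
all $f$,
\[
\sum_{v\in V}\Var_\mu\,\E_\mu(f\mid\sigma_v)\le C_0\,\EE_\mu(f).
\]
\end{lemma}

\begin{proof}
It suffices to prove that for all $b$,
\begin{equation}\label{EQ:GOAL}
|\Cov_\mu(f,F_b)|\le C\|b\|\,\EE_\mu(f)^{1/2}.
\end{equation}
Indeed, take $b(\xi)=\E_\mu(f\mid\sigma_v=\xi)-\E_\mu f$ for $\xi\in\Xi_v$. The
sum in the lemma then equals $\Cov_\mu(f,F_b)$. It is also at least
$\|b\|^2/C$, because by Lemma \ref{LEM:EQUIV},
\[
\mu(\sigma_v=\xi)\ge(1-\gamma)\kappa(\xi)\E_\mu R_\xi
\ge(1-\gamma)\kappa(\xi)(e^{-\Lambda}-o(1)).
\]

Let $M_u$ be the number of particles in $\Xi_u$. Under $\mu$ it is constant. So
we may subtract from $F_b$ the linear combination of the $M_u$ that minimizes
the variance under $\nu$. By Lemmas \ref{LEM:GAS} and \ref{LEM:POLY}(c), this
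increases $\|b\|$ by a factor of at most $C$. Hence we may assume that
\begin{equation}\label{EQ:ORTH}
\|b\|=1,\qquad\Cov_\nu(M_u,F_b)=0\quad(u\in V).
\end{equation}
Take $F$ from Lemma \ref{LEM:POLY}(b) with $\eps=1/K$, and put $F'=F_b-LF$. As
functions of $\sigma$,
\begin{equation}\label{EQ:DECOMP}
F_b=L_\mu F+F'+Y,\qquad\text{where}\quad Y=LF-L_\mu F .
\end{equation}
We estimate $\EE_\mu$ of $F$, $F'$ and $Y$. Recall that $C$ does not depend
on $K$.

\medskip\noindent{\it Step 1: the functions $F$ and $F'$.}
A variance is at most the mean square deviation from any constant, so
\[
\EE_\mu(F)\le C\sum_u\sum_{\zeta\in\Xi_u}\kappa(\zeta)\,
\E_\mu\Bigl(\bigl(R_\zeta(\nabla_\zeta F)^2\bigr)(\sigma^{-u})\Bigr).
\]
Substituting \eqref{EQ:REP} turns the double sum into a linear combination of
expectations of the local functions $R_\zeta h_\omega h_{\omega'}$. By
\eqref{EQ:TREE} and Cauchy--Schwarz, the absolute values of the coefficients
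add up to
\[
\sum_\zeta\frac1{\kappa(\zeta)}
\Bigl(\sum_{\omega\to\zeta}\pi(\omega)|b_\omega|\Bigr)^2=O(1).
\]
So Lemma \ref{LEM:EQUIV} gives $\EE_\mu(F)\le C\EE_\nu(F)+o(1)$. The same
argument applies to $F'$, which is also a polynomial in $L$ applied to $F_b$.
Hence
\begin{equation}\label{EQ:STEP1}
\EE_\mu(F)\le C+o(1),\qquad\EE_\mu(F')\le C\eps^2+o(1).
\end{equation}

\medskip\noindent{\it Step 2: the birth terms.}
Write $\omega\to u$ if $\omega\to\zeta$ for some $\zeta\in\Xi_u$, and in this
case put $g_\omega=R_\zeta h_\omega$. Define
\[
B_u=\sum_{\zeta\in\Xi_u}\kappa(\zeta)R_\zeta\nabla_\zeta F
=\sum_{\omega\to u}\pi(\omega)b_\omega g_\omega ,
\]
and let $B_u^-(\sigma)=B_u(\sigma^{-u})$ and
$g^-_\omega(\sigma)=g_\omega(\sigma^{-u})$. We claim that
\begin{equation}\label{EQ:STEP2}
\sum_u\E_\mu\bigl((B_u^-)^2\bigr)\le C\eps^2+o(1).
\end{equation}

Put $\Gamma_{\omega w}=W_\omega(\sigma_w)+W_\omega(\sigma^{(w)}_w)$. By
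\eqref{EQ:LIP}, both $\partial_wg_\omega$ and $\partial_wg_\omega^-$ are
$O(\Gamma_{\omega w})$. By \eqref{EQ:FIBRE},
\begin{equation}\label{EQ:ROW}
\E(\Gamma_{\omega w}\mid\sigma^{-w})=O(1/D),
\end{equation}
and for each $\omega$, $\Gamma_{\omega w}$ vanishes identically for all but
$O(D)$ nodes $w$. Furthermore, for all outcomes,
\begin{equation}\label{EQ:COL}
\sum_\omega\pi(\omega)\Gamma_{\omega w}=O(1),\qquad
\sum_{\omega\to u}\pi(\omega)\Gamma_{\omega w}=O(1/D).
\end{equation}
To see this, use $\pi(\omega)W_\omega(\zeta)=\pi(\omega\zeta)/\kappa(\zeta)$ and
sum over trees rooted at $\zeta$, as in \eqref{EQ:TREE}. If $\omega\to u$, one
summation is restricted to $\Xi_u$, and by \eqref{EQ:FIBRE} it gives
$\Lambda/D$ in place of $\Lambda$.

The Poincar\'e inequality, Cauchy--Schwarz, \eqref{EQ:COL} and \eqref{EQ:ROW}
now yield
\[
\sum_u\Var_\mu B_u^-\le K\sum_u\EE_\mu(B_u^-)
\le O(1/D)\sum_\omega\pi(\omega)b_\omega^2\sum_w\E\,\Gamma_{\omega w}=O(1/D).
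\]
By Lemma \ref{LEM:EQUIV} and the bound $\sum_{\omega\to u}\pi(\omega)=O(1)$,
\[
\sum_u(\E_\mu B_u^--\E_\nu B_u)^2
\le o(1)\sum_u\Bigl(\sum_{\omega\to u}\pi(\omega)|b_\omega|\Bigr)^2=o(1).
\]
Finally, reversibility and \eqref{EQ:ORTH} give
\[
\E_\nu B_u=\Cov_\nu(M_u,LF)=-\Cov_\nu(M_u,F').
\]
By Lemma \ref{LEM:GAS}, $\Var_\nu\sum_uy_uM_u\le C\sum_uy_u^2$ for all real
$y_u$. Hence $\sum_u(\E_\nu B_u)^2\le C\,\Var_\nu F'\le C\eps^2$. This proves
\eqref{EQ:STEP2}.

\medskip\noindent{\it Step 3: the function $Y$.}
We have $\E_\mu(F\mid\sigma^{-u})=F(\sigma^{-u})+(1+X_u)B_u^-$. Therefore
\[
Y=\sum_u\bigl(X_uB_u^-+B_u^--B_u\bigr),
\]
and
\begin{equation}\label{EQ:DY}
\partial_wY=\sum_u(\partial_wX_u)\,B_u^-(\sigma^{(w)})
+\sum_\omega\pi(\omega)b_\omega\Delta_{\omega w},
\end{equation}
where $\Delta_{\omega w}=X_u(\sigma)\partial_wg_\omega^-
+\partial_w(g_\omega^--g_\omega)$ for $\omega\to u$.

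The first sum in \eqref{EQ:DY} involves only neighbors $u$ of $w$, and
$|\partial_wX_u|\le C/D$. So its mean squares, added over all $w$, are at most
$C\sum_u\E_\mu((B_u^-)^2)$.

For the second sum, we have $\Delta_{\omega w}=O(\Gamma_{\omega w})$. If
$\omega\to u$ and $w\ne u$, the second bound in \eqref{EQ:LIP} improves this to
\[
|\Delta_{\omega w}|\le O(\Gamma_{\omega w})\bigl(|X_u|+W_\omega(\sigma_u)\bigr).
\]
Given $\sigma^{-w}$, the last factor is determined up to $C/D$, and its mean is
$o(1)$ by \eqref{EQ:X} and \eqref{EQ:FIBRE}. So \eqref{EQ:ROW} gives
$\sum_w\E|\Delta_{\omega w}|=o(1)$, the term $w=u$ being $O(1/D)$. By
Cauchy--Schwarz and \eqref{EQ:COL},
\[
\sum_w\E\Bigl(\sum_\omega\pi(\omega)b_\omega\Delta_{\omega w}\Bigr)^2
\le O(1)\sum_\omega\pi(\omega)b_\omega^2\sum_w\E|\Delta_{\omega w}|=o(1).
\]
Together with \eqref{EQ:STEP2}, this shows that $\EE_\mu(Y)\le C\eps^2+o(1)$.

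\medskip
To conclude, \eqref{EQ:DECOMP} and the Poincar\'e inequality give
\[
|\Cov_\mu(f,F_b)|\le\EE_\mu(f)^{1/2}
\bigl(\EE_\mu(F)^{1/2}+K\,\EE_\mu(F'+Y)^{1/2}\bigr).
\]
By \eqref{EQ:STEP1} and Step 3, the last factor is at most $C+CK\eps+o(1)$.
Since $K\eps=1$, this proves \eqref{EQ:GOAL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GAP}]
Let $D\ge D_1(\gamma,2C_0)$, and let $K(s)$ be the largest Poincar\'e constant
of a pinned Gibbs measure of $(G,H_s)$. This function is continuous on $[0,1)$,
and $K(0)\le1$, since for $s=0$ we have product measures. So it suffices to show
that $K(s)\le2C_0$ implies $K(s)\le C_0$.

If $K(s)\le2C_0$, then Lemma \ref{LEM:KEY} applies to every pinning. We use
induction on $|V|$, as in the martingale method of Lu and Yau \cite{LY}. The
case $V=\emptyset$ is trivial, and in general
\begin{align*}
|V|\,\Var_\mu f&=\sum_v\Var\,\E(f\mid\sigma_v)+\sum_v\E\,\Var(f\mid\sigma_v)\\
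&\le C_0\EE_\mu(f)+(|V|-1)C_0\EE_\mu(f).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Since $Z_v\ge1-\gamma$, the inequality passes to the limit $s=1$. So for large
$D$, the Glauber dynamics for proper $q$-colorings has a spectral gap bounded
away from $0$ if $q\ge1.35D$, or if $q\ge(1+\eps)D$ and $G$ is triangle-free.
This lowers the number of colors in \cite{Yang} and the girth in \cite{CL}.
\end{remark}

\subsection{Proof of Theorem \ref{THM:MAIN}}\label{SEC:FINAL}

Put $\varphi_n(s)=\ln t(G_n,H_s)/|G_n|$ and
$\HH_s(\sigma)=\sum_{uv\in E(G_n)}\ln(1-s\bb_{\sigma_u\sigma_v})$. Let $\mu$ be
the Gibbs measure of $(G_n,H_s)$, where $s<1$. With primes denoting derivatives
in $s$,
\[
|G_n|\varphi_n'(s)=\E_\mu\HH_s',\qquad
|G_n|\varphi_n''(s)=\E_\mu\HH_s''+\Var_\mu\HH_s'.
\]
Conditioning on $\sigma^{-v}$, we see that an edge $uv$ contributes at most
$\Lambda/D$ to $|\E_\mu\HH_s'|$. So $|\varphi_n'|\le\Lambda/2$. Since
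$\varphi_n(0)=0$, it follows that $t(G_n,H)>0$ and
$\varphi_n(1)=\int_0^1\varphi_n'(s)\,ds$. By dominated convergence, it suffices
to show that $\varphi_n'(s)$ converges for each fixed $s\in(0,1)$.

Below, $C'$ and $\lambda$ may depend on $D$, $H$ and $s$, but not on $n$. By
Theorem \ref{THM:GAP}, $|\varphi_n''|\le C'$ in a neighborhood of $s$. Applied
to sums $\sum_vb_v(\sigma_v)$, the same theorem gives the hypothesis of Theorem
\ref{THM:CLV}, as observed in \cite{AJKPV}. Start the Glauber dynamics from a
constant map. Its law $\rho_T$ then satisfies
$\KL(\rho_T\|\mu)\le C'e^{-\lambda T}|G_n|$. For small $h$ of either sign, the
variational formula for relative entropy gives
\[
\E_{\rho_T}(\HH_{s+h}-\HH_s)\le
\KL(\rho_T\|\mu)+|G_n|\bigl(\varphi_n(s+h)-\varphi_n(s)\bigr).
\]
Expanding both sides in $h$, we get
\begin{equation}\label{EQ:APPROX}
\Bigl|\frac{\E_{\rho_T}\HH_s'}{|G_n|}-\varphi_n'(s)\Bigr|
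\le C'\Bigl(\frac{e^{-\lambda T}}{|h|}+|h|\Bigr).
\end{equation}

The image of a node at time $T$ is determined by the updates in its
$(r+1)$-ball, unless $r$ nodes along some path leading to it are updated in
order. This has probability at most $(DT)^r/r!$. So for fixed $T$,
left-convergence implies that $\E_{\rho_T}\HH_s'/|G_n|$ converges. The right
side of \eqref{EQ:APPROX} can be made arbitrarily small by choosing first $h$
and then $T$. Hence $\varphi_n'(s)$ is a Cauchy sequence.\qed

\section{Right-convergence fails above the threshold}

The bound $Z_v\ge1-\gamma$ is attained by proper colorings of a clique. We add
two rare colors that repel each other, as in the model of Widom and Rowlinson
\cite{WR}. If $\gamma/(1-\gamma)>e$, a large clique then favors one of the two.
We use this choice as a spin, in the manner of the gadget reductions in
\cite{SS}. An earlier example of a spin system whose threshold on general graphs
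differs from that on trees is due to Sly \cite{Sly}.

This section uses only the notation of Section \ref{SEC:GIBBS}. Asymptotic
notation refers to $D\to\infty$, with $\gamma$, $\eps$ and $d$ fixed.

\subsection{A target graph with two phases}

Let $e/(e+1)<\gamma<1$, and let $\eps>0$ be small in terms of $\gamma$. Put
\[
a=\frac12-\eps,\quad\eps'=\frac{\eps^2}a,\quad Q=\frac a{(1-\eps')\gamma},\quad
q=\lceil QD\rceil,\quad c=\frac a{(1-\eps')q}.
\]
Then $c\le\gamma/D$ and $Dc\to\gamma$. The nodes of $H$ form four {\it classes}:
two single nodes $+$ and $-$ of weight $\eps$, and two sets $O_+$ and $O_-$,
each consisting of $q$ nodes of weight $a/q$. Up to symmetry, the nonzero values
of $\bb$ are
\[
\bb_{+,-}=\frac{c(1-\eps)}\eps,\qquad
\bb_{i,i}=1\quad\text{and}\quad\bb_{\pm,i}=\frac{c\eps}a\qquad(i\in O_\pm).
\]
For large $D$ these lie in $[0,1]$. We have $\sum_y\alpha_y\bb_{xy}=c$ for every
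$x$, so $c(\overline H)=c$.

The matrix $(\bb_{xy}\alpha_y/c)$ is stochastic and self-adjoint on
$\ell^2(\alpha)$. On functions with sum $0$ on each class, it has eigenvalue
$1-\eps'$. On functions of the class that are even under the exchange of signs,
its eigenvalues are $1$ and $1-\eps-\eps'$. On odd functions of the class, it
acts as
\[
\begin{pmatrix}1-\eps'&\eps'\\ \eps&\eps-1\end{pmatrix}.
\]
This matrix has positive trace, and its larger eigenvalue $\lambda$ lies in
$(1-\eps',1)$. So among the eigenvalues other than $1$, the number $\lambda$ has
strictly the largest absolute value, by a margin independent of $D$. Its
eigenfunction $\phi$ equals $\pm1$ on $O_\pm$ and $\pm\tau$ at the nodes $\pm$,
where $\tau=\eps/(1+\lambda-\eps)\in[\eps/2,1]$.

\begin{lemma}\label{LEM:PATH}
Let $\ell\sim D^{1/4}$ be odd. There is a $\delta=\exp(-\Theta(D^{1/4}\ln D))$
such that a path with $\ell$ edges, whose ends are mapped to $x$ and $y$, has
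weight
\[
(1-c)^\ell\exp\bigl(-\delta(\phi(x)\phi(y)+o(1))\bigr)
\]
after summing over the images of its inner nodes. The error is uniform in $x$
and $y$.
\end{lemma}

\begin{proof}
Let $\phi_i$ be the nonconstant members of an orthonormal eigenbasis, with
eigenvalues $\lambda_i$. The weight is
$(1-c)^\ell-c^\ell\sum_i\lambda_i^\ell\phi_i(x)\phi_i(y)$. Since
$\sum_i\phi_i(x)^2\le1/\alpha_x=O(D)$, the eigenvalues other than $\lambda$
contribute $o(\lambda^\ell)$ to the sum. Take
$\delta=(c\lambda/(1-c))^\ell/\sum_x\alpha_x\phi(x)^2$.
\end{proof}

The {\it profile} $\rho=(x_+,x_-,y_+,y_-)$ of a set of nodes lists the fractions
of it that are mapped to $+$, $-$, $O_+$ and $O_-$. The average of $\phi$ over
the set is $\phi(\rho)=y_+-y_-+\tau(x_+-x_-)$.

Let $m\sim D$. By Stirling's formula, the maps $K_m\to H$ with profile $\rho$
have total weight $\exp(m(\Phi(\rho)+o(1)))$, uniformly over the possible
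profiles. Here
\begin{align*}
\Phi(\rho)={}&-1-\frac{\gamma(1-\eps)}\eps x_+x_-\\
&+\sum_\pm\Bigl(x_\pm-x_\pm\ln\frac{x_\pm}\eps
+Q\,{\sf H}\Bigl(\frac{y_\pm}Q\Bigr)+y_\pm\ln\frac aQ
-\frac{\gamma\eps}ax_\pm y_\pm\Bigr),
\end{align*}
and ${\sf H}(p)=-p\ln p-(1-p)\ln(1-p)$, read as $0$ for $p>1$. The possible
profiles have $y_\pm\le Q+o(1)$. Let $\cal M$ be the compact set of maximizers
of $\Phi$ among probability vectors with $y_\pm\le Q$. It does not depend
on $D$.

\begin{lemma}\label{LEM:PHASE}
If $\eps$ is small enough, every $\rho\in\cal M$ satisfies $x_+\ne x_-$ and
$|y_+-y_-|\le\eps|x_+-x_-|/3$. Consequently $\phi(\rho)$ has the sign of
$x_+-x_-$, and $|\phi(\rho)|\ge2\eta$ on $\cal M$ for some $\eta>0$.
\end{lemma}

\begin{proof}
The entropy terms have infinite slope at the boundary, so $\rho$ is an interior
point. Hence for some $z>0$,
\[
x_\pm=z\eps\exp\Bigl(-\frac{\gamma(1-\eps)}\eps x_\mp
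-\frac{\gamma\eps}ay_\pm\Bigr),\qquad
\frac{y_\pm}{Q-y_\pm}=\frac{za}Q\exp\Bigl(-\frac{\gamma\eps}ax_\pm\Bigr).
\]
The logistic function has slope at most $1/4$, so the second equation gives
\[
|y_+-y_-|\le\frac{Q\gamma\eps}{4a}|x_+-x_-|\le\frac\eps3|x_+-x_-|.
\]
Let $\eps\to0$. Then $Q\to1/(2\gamma)>1/2$, and one of $y_\pm$ is at most $1/2$,
so $z$ stays bounded. It follows that $x_\pm\to0$, $y_\pm\to1/2$ and
$z\gamma\to\gamma/(1-\gamma)>e$, uniformly over $\cal M$.

Suppose that $x_+=x_-=x$, and put $w=\gamma(1-\eps)x/\eps$. For small $\eps$ the
first equation gives $we^w>e$, so $w>1$. The second derivative of $\Phi$ in the
direction $(1,-1,0,0)$ is then $2(w-1)/x>0$, a contradiction. The last assertion
follows from $\tau\ge\eps/2$ and compactness.
\end{proof}

The interaction along a path is very weak, so we need many cliques to act
together. Fix an integer $d\ge1$, and put
\[
k=\lfloor D^{3/4}\rfloor,\qquad m=D-(d+2)k,\qquad
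N=\lceil1/(\delta k^2)\rceil=e^{o(\sqrt D)}.
\]
Take $N$ disjoint copies of $K_m$, and choose a set $A_j$ of $k$ nodes in the
$j$-th copy. Join $A_j$ completely to $A_{j+1}$ for all $j<N$, and call the
resulting graph $F$. Let $\rho_j$ be the profile of $A_j$.

\begin{lemma}\label{LEM:CHAIN}
Under the Gibbs measure of $(F,H)$, each of the events ``$\phi(\rho_j)\ge\eta$
for all $j$'' and ``$\phi(\rho_j)\le-\eta$ for all $j$'' has probability
$1/2-o(1)$.
\end{lemma}

\begin{proof}
Record only the class of the image of each node. Given this pattern, and
without the joining edges, the subsets of $O_\pm$ used on the different $A_j$
are independent and uniform with prescribed sizes. The joining edges require
consecutive subsets to be disjoint, and they also contribute factors determined
by the pattern. Exposing the subsets in order, we see that the weight of a
pattern is the product of its weights on the cliques, times factors
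\[
\exp\Bigl(-\frac{k^2}D\bigl(I(\rho_j,\rho_{j+1})+o(1)\bigr)\Bigr)\qquad(j<N),
\]
each depending only on $\rho_j$ and $\rho_{j+1}$. Here
\[
I(\rho,\rho')=\sum_\pm\Bigl(\frac{\gamma(1-\eps)}\eps x_\pm x'_\mp
+\frac{\gamma\eps}a(x_\pm y'_\pm+y_\pm x'_\pm)+\frac{y_\pm y'_\pm}Q\Bigr).
\]

Fix a small neighborhood $\cal U$ of $\cal M$, on which
$|\phi(\rho)|\ge\eta$. In an isolated clique, $\rho_j\notin\cal U$ has
probability $e^{-\Omega(k)}$. This follows from the formula for $\Phi$ and
Hoeffding's bound for sampling without replacement. Given the patterns on the
other cliques, the two adjacent factors change probabilities by a factor of at
most $e^{O(\sqrt D)}$. So with probability $1-o(1)$, all the $\rho_j$ lie in
$\cal U$.

Let $*$ denote the exchange of signs, and write $v=x_+-x_-$ and $u=y_+-y_-$.
Then
\[
I(\rho,\rho')-I(\rho,\rho'^*)
=-\frac{\gamma(1-\eps)}\eps vv'+\frac{\gamma\eps}a(vu'+uv')+\frac{uu'}Q .
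\]
By Lemma \ref{LEM:PHASE}, for small $\eps$ and $\cal U$ this exceeds a positive
constant whenever $\rho,\rho'\in\cal U$ and $\phi(\rho)\phi(\rho')<0$. If
$\rho_j,\rho_{j+1}$ form such a pair, then exchanging the signs on all cliques
after the $j$-th multiplies the weight by $e^{\Omega(\sqrt D)}$. This operation
is injective, so the event has probability $e^{-\Omega(\sqrt D)}$. The union
bound over $j$ and the symmetry between the signs complete the proof.
\end{proof}

\subsection{Divergent graph sequences}

We use the graphs of Lubotzky, Phillips and Sarnak \cite{LPS}. If $d-1$ is a
prime congruent to $1$ modulo $4$, there are $d$-regular graphs $B_n$ with girth
tending to infinity and with all eigenvalues at least $-2\sqrt{d-1}$. In
particular,
\begin{equation}\label{EQ:RAM}
-\sum_{uv\in E(B_n)}f(u)f(v)\le\sqrt d\,|B_n|\qquad\text{whenever }|f|\le1 .
\end{equation}
Let $B_n'$ be the bipartite double cover of $B_n$. It is also $d$-regular, and
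its girth also tends to infinity.

\begin{theorem}\label{THM:SHARP}
Let $\gamma>e/(e+1)$, and let $D$ be large enough in terms of $\gamma$. Then
there are a weighted graph $H$ with $c(\overline H)\le\gamma/D$ and a
left-convergent sequence $(G_n)$ with degrees at most $D$, such that
$\ln t(G_n,H)/|G_n|$ does not converge. If $\gamma>1$, the graphs $G_n$ can be
chosen triangle-free.
\end{theorem}

\begin{proof}
For the first assertion we may assume that $\gamma<1$. Take $H$ and $\eta$ as
above. Fix an admissible $d$ with $\eta^2d/2>\sqrt d+2$, and construct $F$.

Given a $d$-regular graph $B$, form $G(B)$ as follows. Replace each node $u$ by
a copy of $F$, with sets $A_j^u$. For each edge $uv$ and each $j$, connect every
node of $A_j^u$ to every node of $A_j^v$ by a new path with $\ell$ edges. All
degrees are at most $m-1+2k+dk<D$, and the ratio $|G(B)|/|B|$ does not depend on
$B$. Since the girths tend to infinity, the sequence
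\[
G(B_1),\ G(B_1'),\ G(B_2),\ G(B_2'),\ \dots
\]
is left-convergent.

By Lemma \ref{LEM:PATH} and $N\delta k^2\to1$,
\[
\frac{\ln t(G(B),H)}{|B|}=C_D+\frac1{|B|}\ln\E\exp\Bigl(-\frac1N\sum_{j=1}^N
\sum_{uv\in E(B)}\phi(\rho_j^u)\phi(\rho_j^v)\Bigr)+o(1).
\]
Here $C_D$ does not depend on $B$, the error is uniform in $B$, and the copies
of $F$ are mapped independently by their Gibbs measures. For $B=B_n$ the middle
term is at most $\sqrt d$, by \eqref{EQ:RAM}. For $B=B_n'$, impose the first
event of Lemma \ref{LEM:CHAIN} on one side of the bipartition and the second
event on the other. This shows that the middle term is at least
$\eta^2d/2-\ln3>\sqrt d+1/2$. So for large $D$ the sequence is not
right-convergent for $H$.

The second assertion comes from the familiar example of the antiferromagnetic
Ising model. Let $H$ have two nodes $\pm1$ of weight $1/2$, with
$\beta_{1,-1}=1$ and loops of weight $1-2\gamma/D$. Then
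$c(\overline H)=\gamma/D$, and $\beta_{xy}$ is proportional to $e^{-bxy}$ with
$b\sim\gamma/D$. By the prime number theorem for progressions, we can choose an
admissible $d\le D$ with $d\sim D$. Up to an additive constant,
\[
\frac{\ln t(B,H)}{|B|}
=\frac1{|B|}\ln\E\exp\Bigl(-b\sum_{uv\in E(B)}\sigma_u\sigma_v\Bigr),
\]
where the signs are independent and uniform. For $B_n$ the right side is at
most $b\sqrt d=o(1)$. For $B_n'$, apply the variational formula to independent
signs with means $x$ and $-x$ on the two sides. This gives the lower bound
$(bd-1)x^2/2-O(x^4)$, which exceeds a positive constant if $\gamma>1$ and $x$ is
small and fixed. So the sequence $B_1,B_1',B_2,B_2',\dots$, with finitely many
terms omitted, has the required properties.
\end{proof}

\section{Food for thought}

We close with three questions that remain open here.

\medskip

{\bf Small degrees.} Let $\gamma_D$ be the supremum of those $\gamma$ for which
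$c(\overline H)\le\gamma/D$ guarantees right-convergence of all left-convergent
sequences with degrees at most $D$. We have shown that $\gamma_D\to e/(e+1)$,
and $\gamma_D\ge1/2$ by \cite{BCKL}. Is $\gamma_D\ge e/(e+1)$ for every $D$?

\medskip

{\bf Colorings.} The constant $1.35$ enters only through Lemma \ref{LEM:SUB},
and we have not optimized it. Triangles increase the activity of the gas, but
they also decrease its connective constant. Can this tradeoff be pushed to
$q\ge(1+\eps)D$ for all graphs?

\medskip

{\bf Excluded cliques.} The graphs $G(B)$ contain cliques of size $(1-o(1))D$,
while excluding triangles raises the threshold to $1$. What is the threshold for
$K_r$-free sequences when $r\ge4$ is fixed?

\end{document}
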